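\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\xfp}{x_{fp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\textbf{Proof:}}{\qed}

\begin{document}

\begin{frontmatter}
\title{A short proof of the validation criteria for period-tupling and touch-and-go bifurcations in reversible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walawska and Wilczak gave criteria, checkable in interval arithmetic, for touch-and-go, period-tupling and symmetry breaking bifurcations of symmetric periodic orbits of reversible maps. We give a short, self-contained proof of these criteria and of their Hamiltonian versions.

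In the period-tupling and symmetry breaking cases, three zeros of the bifurcation function collide, and the rest follows from Rolle's theorem. For maps, the proof shows that the transversality assumption is redundant in these two cases. It also gives the bifurcation diagram in an explicit neighbourhood.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The branching of periodic orbits is a classical subject, both for general systems \cite{CR,CH} and for reversible ones \cite{CV}. The classical theorems make assumptions at a bifurcation point which is known exactly. A computer-assisted proof has only enclosures at its disposal, so it needs criteria which also establish that such a point exists. Criteria based on the Lyapunov--Schmidt reduction were developed in \cite{WZ,Z}. Another approach locates the bifurcation point as a regular zero of an augmented system; see \cite{HL,BSW} for recent work.

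For reversible systems, Walawska and Wilczak \cite{WW} built a general validation framework, which they present as their primary result. It consists of three theorems for maps, \cite[Theorems 8--10]{WW}, and their Hamiltonian versions, \cite[Theorems 14--16]{WW} (we use the numbering of the arXiv versions throughout). The aim of this paper is a simpler proof of these six theorems. In \cite{WW} the framework is applied to the Falkner--Skan equation and to halo orbits by verifying its assumptions on a computer. We neither repeat nor replace those computations.

After reduction, the periodic points are the zeros of a scalar function $G(\nu,s)=(s-a(\nu))g(\nu,s)$, where the zero set of $g$ is a curve $\nu=N(s)$. The main task is to show that this curve turns at the place where it meets the primary curve $s=a(\nu)$, and that it turns in the right direction. The proof in \cite{WW} computes first and second derivatives of $g$ from an integral formula, differentiates $g(N(s),s)=0$ twice to find $N''$, and then shrinks the domain. The earlier proof for period doubling \cite[Lemmas 2, 3 and Theorem 4]{WZ} also goes through the derivatives of $g$ and $N''$.

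We work with the functions $G(\nu,\cdot)$ instead. Every point of the secondary curve near the crossing has a partner, obtained by applying half a period or the symmetry. Together with the primary point this gives three zeros of $G(\nu,\cdot)$, which merge into a triple zero at the crossing. The assumed signs of $G_{sss}$ and $G_{\nu s}$ then make $G(\nu,\cdot)$ strictly monotone up to the bifurcation, and allow at most three zeros after it. Neither $g$ nor $N$ is differentiated in this argument, and the domain in $s$ is never shrunk. The touch-and-go case takes a few lines.

Several ingredients are known. The partner point is used in \cite{WZ,WW} to show that $N'$ vanishes at the crossing. Monotonicity of $G_s$ along the primary curve appears in \cite[Lemma 3]{WZ}. Counting zeros by means of the third derivative, and continuing the exchange of two branches in the parameter, appear in \cite[Lemma 8]{WZ}, where they serve away from the bifurcation point. For other treatments of the pitchfork by counting zeros see \cite{RS,PSY}. Our arguments for the touch-and-go and Hamiltonian cases are condensed forms of those in \cite{WW}. The contribution of this paper is to obtain the triple zero first (Lemma~\ref{lem:triple}). This single fact gives the uniqueness of the crossing, the direction of branching and the number of branches.

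Section~\ref{sec:prelim} contains the definitions. Reversible maps are treated in Section~\ref{sec:maps} and Hamiltonian systems in Section~\ref{sec:ham}. The proofs use only elementary calculus and the implicit function theorem.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and symmetries}
Let $X$ be a smooth manifold of dimension $2n$, let $M\subset\mathbb R\times X$ be open, and let $f\colon M\to X$ be of class $\mathcal C^3$. We write $f_\nu=f(\nu,\cdot)$ and keep the labels of the assumptions from \cite{WW}.
\begin{itemize}
\item[\textbf{C1:}] each $f_\nu$ is a diffeomorphism onto its image.
\end{itemize}
A homeomorphism $R$ of $X$ is a \emph{reversing symmetry} if $f_\nu\circ R\circ f_\nu=R$ on the whole domain of each $f_\nu$. A homeomorphism $S$ is a \emph{symmetry} if $f_\nu\circ S=S\circ f_\nu$ on these domains. The set of fixed points of $R$ is denoted by $\Fix(R)$.

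By induction, $f_\nu^k\circ R\circ f_\nu^k=R$ wherever $f_\nu^k$ is defined. For $x\in\Fix(R)$ this reads $f_\nu^k(Rf_\nu^k(x))=x$. Since $f_\nu^k$ is injective, we obtain the standard equivalence
\begin{equation}\label{eq:rev}
f_\nu^{2k}(x)=x\quad\Longleftrightarrow\quad f_\nu^k(x)\in\Fix(R),\qquad\text{for }x\in\Fix(R).
\end{equation}

A curve is called \emph{smooth} if it is $\mathcal C^2$. If all the data are $\mathcal C^m$ with $3\leq m\leq\infty$, the same proofs give $\mathcal C^m$ branches. The subscripts in $G_s$, $G_{\nu s}$, etc.\ denote partial derivatives.

\subsection{Definitions of the bifurcations}
We recall \cite[Definitions 3 and 4]{WW} for points of $\Fix(R)$. Given a family of maps $F_\nu$ and a set $W$, put
\begin{equation*}
\Per_i(\nu)=\{x\in W\cap\Fix(R): F_\nu^i(x)=x\}.
\end{equation*}
In both definitions $[\nu_1,\nu_2]\times W$ is a neighbourhood of $(\nu^*,x^*)$ in the domain of $F$. All curves take values in $\inte W$, are continuous, and are smooth in the interior of their domains.

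\begin{definition}\label{def:tup}
The family $F_\nu$ has a \emph{period $k$-tupling bifurcation} at $(\nu^*,x^*)$ if, for some such neighbourhood, there are curves $\xfp$ on $[\nu_1,\nu_2]$ and $x_{b_1},x_{b_2}$ on $[\nu^*,\nu_2]$, all equal to $x^*$ at $\nu^*$, with the following properties.
\begin{enumerate}
\item $\Per_i(\nu)=\{\xfp(\nu)\}$ if $1\leq i<k$, and also if $i=k$ and $\nu\leq\nu^*$.
\item For $\nu>\nu^*$, the set $\Per_k(\nu)$ consists of the three distinct points $\xfp(\nu)$, $x_{b_1}(\nu)$, $x_{b_2}(\nu)$.
\item If $k$ is even, then $F_\nu^{k/2}$ interchanges $x_{b_1}(\nu)$ and $x_{b_2}(\nu)$.
\end{enumerate}
For $k=1$ we speak of a \emph{symmetry breaking bifurcation}.
\end{definition}

\begin{definition}\label{def:tag}
The family $F_\nu$ has a \emph{$k$th-order touch-and-go bifurcation} at $(\nu^*,x^*)$ if, for some such neighbourhood, there are curves $\xfp,x_b$ on $[\nu_1,\nu_2]$ with the following properties.
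\begin{enumerate}
\item $\Per_i(\nu)=\{\xfp(\nu)\}$ for $1\leq i<k$, and $\Per_k(\nu)=\{\xfp(\nu),x_b(\nu)\}$.
\item The curves agree only at $\nu^*$, where both are equal to $x^*$.
\end{enumerate}
\end{definition}

\section{Bifurcations of symmetric periodic orbits: reversible maps}\label{sec:maps}
Throughout this section $f_\nu$ is $R$-reversible, $F_\nu=f_\nu^2$, and $k\geq1$ is fixed. If $k=1$, we assume in addition that $f_\nu$ has a symmetry $S$ which commutes with $R$.

\subsection{The two curves and their intersection}\label{sec:curves}
The setting is that of \cite{WW}. Let $\J$ be an open interval and $U\subset X$ an open set on which $f_\nu^{2k}$ is defined for $\nu\in\J$. On $U$, and on a set containing the images $f_\nu^k(U)$, we have coordinates $(p,q)\in\mathbb R^n\times\mathbb R^n$ in which $\Fix(R)=\{q=0\}$. We split $p=(s,p_2)$ and $q=(q_1,q_2)$, with $s,q_1\in\mathbb R$.

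Let $P=[l,r]$, and let $P_2\subset\mathbb R^{n-1}$ be a closed set with $P\times P_2\times\{0\}\subset U$. A smooth \emph{primary curve} $\xfp\colon\J\to P\times P_2\times\{0\}$ is given, and $a(\nu)$ denotes its $s$-coordinate. It is isolated in the following sense: for $\nu\in\J$,
\begin{equation}\label{eq:isolated}
\begin{array}{rcll}
\{x\in U\cap\Fix(R): f_\nu^{2i}(x)=x\}&=&\{\xfp(\nu)\},& 1\leq i<k,\quad\text{if }k>1,\\[2pt]
\{x\in U\cap\Fix(R): f_\nu^{2}(x)=x=S(x)\}&=&\{\xfp(\nu)\},&\text{if }k=1.
\end{array}
\end{equation}
The next assumption provides the Lyapunov--Schmidt reduction.
\begin{itemize}
\item[\textbf{C2:}] $a(\J)\subset(l,r)$, and the solutions of $\pi_{q_2}f_\nu^k(s,p_2,0)=0$ in $\J\times P\times P_2$ form the graph of a $\mathcal C^3$ function $\varphi\colon\J\times P\to\inte P_2$.
\end{itemize}
Define
\begin{equation*}
\xi(\nu,s)=(s,\varphi(\nu,s),0),\qquad G(\nu,s)=\pi_{q_1}f_\nu^k(\xi(\nu,s)),\qquad W=\{(p,q)\in U:p\in P\times P_2\}.
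\end{equation*}
The sets $\Per_i(\nu)$ will always refer to this $W$. By (\ref{eq:isolated}) they are already as required for $i<k$, so we only have to describe $\Per_k(\nu)$. By (\ref{eq:rev}) and \textbf{C2},
\begin{equation}\label{eq:dictionary}
\xi(\nu,\cdot)\ \text{ maps the zeros of }G(\nu,\cdot)\text{ bijectively onto }\Per_k(\nu).
\end{equation}
Note that $\xi(\nu,s)\in\inte W$ for $l<s<r$. Since $\xfp(\nu)\in\Per_k(\nu)$, we have $\xfp(\nu)=\xi(\nu,a(\nu))$ and $G(\nu,a(\nu))=0$. Hence
\begin{equation}\label{eq:g}
G(\nu,s)=(s-a(\nu))\,g(\nu,s),\qquad g(\nu,s)=\int_0^1G_s\bigl(\nu,a(\nu)+t(s-a(\nu))\bigr)\,dt .
\end{equation}
The remaining assumptions of \cite{WW} are:
\begin{itemize}
\item[\textbf{C3:}] the zero set of $g$ in $\J\times P$ is $\{(N(s),s):s\in P\}$ for a smooth function $N\colon P\to\J$;
\item[\textbf{C4:}] $0\notin G_{\nu s}(\J\times P)+G_{ss}(\J\times P)\,a'(\J)$.
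\end{itemize}
Under \textbf{C3}, the zeros of $G(\nu,\cdot)$ are $a(\nu)$ and the solutions of $N(s)=\nu$. The two curves meet over the set
\begin{equation*}
E=\{s\in P: a(N(s))=s\}.
\end{equation*}
If $E=\{s^*\}$, we write $\nu^*=N(s^*)$ and $x^*=\xi(\nu^*,s^*)=\xfp(\nu^*)$.

\begin{lemma}\label{lem:cross}
Assume \textbf{C1--C3}. Then $E$ is a nonempty compact subset of $(l,r)$, and $G_s(N(s),s)=0$ for $s\in E$. If \textbf{C4} holds too, then $E$ is a single point.
\end{lemma}
\begin{proof}
The continuous function $a(N(s))-s$ is positive at $l$ and negative at $r$, which gives the first claim. Put $\lambda(\nu)=G_s(\nu,a(\nu))=g(\nu,a(\nu))$. For $s\in E$ we have $G_s(N(s),s)=\lambda(N(s))=g(N(s),s)=0$. Under \textbf{C4} the derivative $\lambda'=G_{\nu s}+G_{ss}a'$ never vanishes, so $\lambda$ has at most one zero. This zero determines $N(s)$, and hence $s=a(N(s))$.
\end{proof}

\subsection{Touch-and-go bifurcations}
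The following statement contains \cite[Theorem 8]{WW}.

\begin{theorem}\label{thm:tag}
Assume \textbf{C1--C4}, let $k>1$ be odd, and suppose that $G_{ss}$ has no zeros in $\J\times P$. Then $f_\nu^2$ has a $k$th-order touch-and-go bifurcation at $(\nu^*,x^*)$. One may use the set $W$ and any $\nu_1<\nu^*<\nu_2$ lying strictly between $N(l)$ and $N(r)$.
\end{theorem}
\begin{proof}
By (\ref{eq:g}), $g_s$ is an integral of $tG_{ss}$, so it never vanishes. The identity $g_\nu N'+g_s=0$ along the curve shows that $N'$ never vanishes either. Thus $N$ has a smooth inverse $b$, and $\nu^*$ lies strictly between $N(l)$ and $N(r)$. Put $x_b(\nu)=\xi(\nu,b(\nu))$. By (\ref{eq:dictionary}), $\Per_k(\nu)=\{\xfp(\nu),x_b(\nu)\}$. These two points coincide exactly when $b(\nu)\in E$, that is, when $\nu=\nu^*$.
\end{proof}

\subsection{Period-tupling and symmetry breaking bifurcations}
Now let $k$ be even or $k=1$. We treat both cases together by setting
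\begin{equation*}
T_\nu=f_\nu^k\quad\text{if $k$ is even},\qquad T_\nu=S\quad\text{if }k=1 .
\end{equation*}
The map $T_\nu$ is injective, continuous in $(\nu,x)$, and fixes $\xfp(\nu)$.

\begin{lemma}\label{lem:partner}
If $x\in\Per_k(\nu)$, $x\neq\xfp(\nu)$ and $T_\nu(x)\in W$, then $\xfp(\nu)$, $x$ and $T_\nu(x)$ are three distinct points of $\Per_k(\nu)$.
\end{lemma}
\begin{proof}
The point $T_\nu(x)$ is fixed by $f_\nu^{2k}$, because $T_\nu$ commutes with $f_\nu$. It lies in $\Fix(R)$, by (\ref{eq:rev}) if $k$ is even and by $RS=SR$ if $k=1$. It differs from $\xfp(\nu)$ because $T_\nu$ is injective. It differs from $x$ by (\ref{eq:isolated}), used with $i=k/2$ if $k$ is even.
\end{proof}

The nondegeneracy condition of \cite{WW} says that $G_{sss}$ and $G_{\nu s}$ are nonzero and of opposite signs on $\J\times P$. Replacing $G$ by $-G$ if necessary, we write it as
\begin{equation}\label{eq:signs}
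G_{sss}>0>G_{\nu s}\qquad\text{on }\J\times P .
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:triple}
Assume \textbf{C1--C3} and (\ref{eq:signs}). Let $e\in E$ be a limit of points of $P\setminus E$. Then
\begin{equation*}
G_s(\nu,s)>0\qquad\text{whenever }\ \nu\leq N(e)\ \text{ and }\ (\nu,s)\neq(N(e),e).
\end{equation*}
\end{lemma}
\begin{proof}
Let $s\to e$ with $s\notin E$, and put $\nu=N(s)$. The point $x=\xi(\nu,s)$ belongs to $\Per_k(\nu)$ and differs from $\xfp(\nu)$. All three points $\xfp(\nu)$, $x$, $T_\nu(x)$ tend to $\xfp(N(e))=\xi(N(e),e)\in\inte W$. By Lemma~\ref{lem:partner} and (\ref{eq:dictionary}), the function $G(\nu,\cdot)$ eventually has three distinct zeros, all tending to $e$. Applying Rolle's theorem twice and passing to the limit, we get
\begin{equation}\label{eq:triple}
G_s(N(e),e)=G_{ss}(N(e),e)=0 .
\end{equation}
Since $G_s(N(e),\cdot)$ is strictly convex, it is positive everywhere except at $e$. Since $G_{\nu s}<0$, we have $G_s(\nu,s)>G_s(N(e),s)\geq0$ for $\nu<N(e)$ and all $s\in P$.
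\end{proof}

The following theorem contains \cite[Theorems 9 and 10]{WW}. It does not assume \textbf{C4}.

\begin{theorem}\label{thm:tup}
Assume \textbf{C1--C3} and (\ref{eq:signs}). Then $E$ is a single point $s^*$. At $(\nu^*,x^*)$ the family $f_\nu^2$ has a period $k$-tupling bifurcation if $k$ is even, and a symmetry breaking bifurcation if $k=1$. One may use the set $W$ and any $\nu_1,\nu_2\in\J$ with
\begin{equation*}
\nu_1<\nu^*<\nu_2<\min\{N(l),N(r)\}.
\end{equation*}
\end{theorem}
\begin{proof}
\emph{The crossing is unique.} Denote $\min E$ and $\max E$ by $e,e'$, in such an order that $N(e')\leq N(e)$. Lemma~\ref{lem:triple} applies to $e$, while $G_s(N(e'),e')=0$ by Lemma~\ref{lem:cross}. Hence $e'=e$ and $E=\{s^*\}$.

\emph{One zero for $\nu\leq\nu^*$.} By Lemma~\ref{lem:triple}, $G(\nu,\cdot)$ is strictly increasing for these $\nu$, so $a(\nu)$ is its only zero. For $s\neq s^*$ the function $G(N(s),\cdot)$ has two distinct zeros, $s$ and $a(N(s))$. Therefore
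\begin{equation}\label{eq:min}
N(s)>\nu^*\qquad\text{for all } s\in P\setminus\{s^*\}.
\end{equation}
In particular, a number $\nu_2$ as in the statement exists.

\emph{Three zeros for $\nu^*<\nu<\min\{N(l),N(r)\}$.} By the intermediate value theorem, $N$ takes the value $\nu$ at points $b_1(\nu)\in(l,s^*)$ and $b_2(\nu)\in(s^*,r)$. They are not in $E$, so $a(\nu),b_1(\nu),b_2(\nu)$ are distinct zeros of $G(\nu,\cdot)$. As $G_{sss}>0$, Rolle's theorem allows at most three zeros, counted with multiplicity. So these are all the zeros and they are simple. By the implicit function theorem $b_1,b_2$ are smooth. Any limit point of $b_i(\nu)$ as $\nu\downarrow\nu^*$ satisfies $N(s)=\nu^*$, and is equal to $s^*$ by (\ref{eq:min}). Put $b_i(\nu^*)=s^*$ and $x_{b_i}(\nu)=\xi(\nu,b_i(\nu))$. Then (\ref{eq:dictionary}) gives items 1 and 2 of Definition~\ref{def:tup}.

\emph{The branches are interchanged.} The set $A=\{\nu\in[\nu^*,\nu_2]:T_\nu(x_{b_1}(\nu))=x_{b_2}(\nu)\}$ is closed and contains $\nu^*$. If $\nu\in(\nu^*,\nu_2]$ is close to a given point of $A$, then $T_\nu(x_{b_1}(\nu))\in W$ by continuity. By Lemma~\ref{lem:partner} this point can only be $x_{b_2}(\nu)$. So $A$ is also relatively open, and $A=[\nu^*,\nu_2]$. For even $k$ the map $T_\nu=F_\nu^{k/2}$ satisfies $T_\nu^2(x)=x$ on $\Per_k(\nu)$, which gives item 3.
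\end{proof}

\begin{remark}
If $G_{sss}$ and $G_{\nu s}$ are nonzero and of the same sign, Theorem~\ref{thm:tup} applies to the family $f_{-\nu}$, and the branches appear for $\nu<\nu^*$. The sign conditions alone do not give a pitchfork: the function $(s-1)(s^2-\nu)$, an example from \cite{WZ}, satisfies (\ref{eq:signs}), but its secondary curve turns away from the crossing. Lemma~\ref{lem:partner} is what excludes this.
\end{remark}

\section{Bifurcations of symmetric periodic orbits: reversible Hamiltonian systems}\label{sec:ham}
Consider an $R$-reversible system with a $\mathcal C^4$ Hamiltonian $H$ on $\mathbb R^{2n+2}$. As in \cite[Section 4]{WW}, let $\PM$ be an $R$-reversible Poincar\'e map on a transverse section with coordinates $(p_0,p,q)\in\mathbb R\times\mathbb R^n\times\mathbb R^n$, in which $\Fix(R)=\{q=0\}$. The map $\PM$ is $\mathcal C^3$, injective, and preserves $H$. If $k=1$, we also have a symmetry $S$ of the Hamiltonian system which commutes with $R$. By this we mean that $S$ preserves $H$ and the section, and commutes with $\PM$.

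We repeat the construction of Section~\ref{sec:curves}, with $p_0\in\J$ in place of $\nu$ and $\PM^k(p_0,\cdot)$ in place of $f_\nu^k$. Assumptions \textbf{C2--C4} then become the assumptions \textbf{HC2--HC4} of \cite{WW}. The two curves lie in $B=\J\times P\times P_2\times\{0\}$ and are given by
\begin{equation*}
u(p_0)=\bigl(p_0,\xi(p_0,a(p_0))\bigr),\qquad v(s)=\bigl(N(s),\xi(N(s),s)\bigr).
\end{equation*}
Condition (\ref{eq:isolated}) takes the following form. If $k>1$, the set of fixed points of $\PM^{2i}$ in $B$ is $u(\J)$ for $1\leq i<k$. If $k=1$, the set of common fixed points of $\PM^2$ and $S$ in $B$ is $u(\J)$.

By (\ref{eq:rev}), which holds for $\PM$ as well, the set of fixed points of $\PM^{2k}$ in $B$ is $u(\J)\cup v(P)$. The proof of Lemma~\ref{lem:cross} involves only $G$, $a$ and $N$, so these curves meet at exactly one point $x^*=u(p_0^*)=v(s^*)$. Put
\begin{equation*}
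h^*=H(x^*),\qquad h_{fp}=H\circ u,\qquad h_b=H\circ v .
\end{equation*}
If $\partial H/\partial p_0(x^*)\neq0$, then $(h,p,q)$ with $h=H$ are coordinates near $x^*$. In these coordinates $\PM^2(h,p,q)=(h,F_h(p,q))$, and $F_h$ is the family called $f_h^2$ in \cite{WW}. The next theorem contains \cite[Theorems 14--16]{WW}.

\begin{theorem}\label{thm:ham}
Assume \textbf{HC2--HC4}, $\partial H/\partial p_0(x^*)\neq0$ and $h_{fp}'(p_0^*)\neq0$. At the point corresponding to $x^*$, the family $F_h$ has
\begin{enumerate}
\item a $k$th-order touch-and-go bifurcation, if $k>1$ is odd and $h_b'(s^*)\neq0$;
\item a period $k$-tupling bifurcation, if $k$ is even and $h_b''(s^*)>0$;
\item a symmetry breaking bifurcation, if $k=1$ and $h_b''(s^*)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose open intervals $I_0\subset\J$ around $p_0^*$ and $I_1\subset P$ around $s^*$, such that $h_{fp}'\neq0$ on $I_0$, and such that the assumed inequality for $h_b$ holds on all of $I_1$. In the coordinates $(h,p,q)$, choose an open product neighbourhood $\mathcal H\times W$ of $x^*$ whose points satisfy $p_0\in I_0$, $s\in I_1$ and $p_2\in P_2$. Then $\Per_k(h)$ consists of those points $u(p_0)$ and $v(s)$ in this neighbourhood for which
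\begin{equation*}
h_{fp}(p_0)=h,\quad p_0\in I_0,\qquad\text{respectively}\qquad h_b(s)=h,\quad s\in I_1.
\end{equation*}
For $h$ near $h^*$ the first equation has exactly one root, which is smooth in $h$. It gives the curve $\xfp$, and $\Per_i(h)=\{\xfp(h)\}$ for $i<k$. In case~1 the second equation also has exactly one root, smooth in $h$, which gives $x_b$. Both points tend to $x^*$ as $h\to h^*$, and they coincide only for $h=h^*$. This proves case~1.

In cases 2 and 3 put $T=\PM^k$ and $T=S$, respectively. This map is injective, preserves $H$ and fixes every point of $u(\J)$. Let $s\neq s^*$ be close to $s^*$. Exactly as in Lemma~\ref{lem:partner}, $T(v(s))$ is a fixed point of $\PM^{2k}$ in $B$ which differs from $v(s)$ and does not lie on $u(\J)$. So $T(v(s))=v(s')$, where $s'\neq s$, $h_b(s')=h_b(s)$, and $s'\to s^*$ as $s\to s^*$. Rolle's theorem gives $h_b'(s^*)=0$.

Since $h_b''>0$ on $I_1$, the equation $h_b(s)=h$ has no root for $h<h^*$, only the root $s^*$ for $h=h^*$, and exactly two roots for $h$ slightly larger than $h^*$. These two roots are simple, hence smooth in $h$. They differ from $s^*$ and tend to $s^*$ as $h\downarrow h^*$. Their images under $v$ give $x_{b_1}$ and $x_{b_2}$, which are interchanged by $T$ by the preceding paragraph. Definition~\ref{def:tup} therefore holds on $[h_1,h_2]\times W$, for any sufficiently short interval $[h_1,h_2]$ with $h^*$ in its interior.
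\end{proof}

\end{document}
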